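\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\Y{\mathcal{Y}}
\def\B{\mathbf{B}}

\begin{document}

\title{The Rationalizability of Privacy-Aware Choice:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cummings, Echenique, and Wierman showed that monotone, separable privacy
preferences can reconcile any choice data with any ranking of the
alternatives, at every level of their hierarchy of beliefs. Their proof
rules out cycles in a graph with three kinds of edges and then applies an
order extension lemma. This paper proves the same theorem by writing down a
utility function. Each required property is checked directly, and no
auxiliary result is used. A variant of the construction shows that additive
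privacy preferences, which are testable at level $1$, are not testable at
any higher level.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Cummings, Echenique,
and Wierman \cite{CEW14}, henceforth CEW. The theorem says that the choices
of a consumer who cares about what they disclose place no restriction on how
she ranks the objects she chooses among.

The idea can be told through CEW's story of Alice, who picks political blogs
while an observer watches. Each pick discloses some comparisons: the
observer concludes that she ranks the blog she took above each blog she
passed over. We are handed a record of her picks and a guess at her true
ranking, and must find an attitude to privacy that reconciles the two.

Suppose that Alice pays two dollars for every comparison she discloses, and
one more dollar if the disclosure as a whole is not one that occurs in the
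record. Suppose also that she values every blog at between zero and one
dollar, in the order we guessed. She always prefers to disclose less, since
one more comparison outweighs the extra dollar. With the disclosure held
fixed, she ranks blogs as we guessed. And all the blogs on a menu disclose
equally many comparisons, so her choice is decided by the extra dollar,
which only the recorded pick avoids.

That is the whole proof, and it is unchanged when Alice reasons about the
observer's reasoning to any depth. It has two further implications.

First, the privacy cost does not depend on the guess. A single cost function
reconciles the data with all rankings at once, using a utility of the
familiar form ``value of the outcome minus loss of privacy.''

Second, the additive model, which CEW propose as a testable alternative,
owes its testability to Alice's belief that the observer is naive. Once she
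reasons one step further, it too explains everything.

\section{Modeling privacy preferences}
\label{s.modeling}

The model is that of \cite{CEW14}. We recall all that is needed.

\subsection{Preliminaries}

For a finite set $Y$, write $\B(Y)=2^{Y\times Y}$ for the set of binary
relations on $Y$. We call the elements of a relation \emph{comparisons}. A
\emph{linear order} is a complete, transitive, antisymmetric relation
$\succeq$, and $\succ$ is its strict part. A real function $u$
\emph{represents} $\succeq$ if $x\succeq y$ exactly when $u(x)\geq u(y)$.

\subsection{The model}

A \emph{choice problem} $(X,\A,c)$ consists of a finite set $X$ of
alternatives, a family $\A$ of nonempty subsets of $X$, called menus, and a
choice $c(A)\in A$ for each $A\in\A$. Taking $x$ from $A$ discloses the
relation
\[ A_x=\{(x,y): y\in A\setminus\{x\}\}. \]
The consumer ranks pairs $(x,B)$ of an alternative and a disclosed relation.
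In the next definition $Y=X$ gives the basic model; other sets $Y$ appear in
Section~\ref{s.higherorder}.

\begin{definition}\label{def:pref}
A \textbf{privacy preference} is a linear order $\succeq^*$ on
$X\times\B(Y)$. It is \textbf{monotone} if $(x,B)\succ^*(x,B')$ whenever
$B\subsetneq B'$. A monotone privacy preference is \textbf{separable} if,
for all $x,y\in X$ and $B,B'\in\B(Y)$,
\[ (x,B)\succeq^*(y,B)\ \Longrightarrow\ (x,B')\succeq^*(y,B'). \]
\end{definition}

A separable preference thus induces the same order on $X$ for every $B$,
called its \emph{projection}. When $Y=X$, we say that $\succeq^*$
\emph{rationalizes} $(X,\A,c)$ if $(c(A),A_{c(A)})\succ^*(y,A_y)$ for all
$A\in\A$ and $y\in A\setminus\{c(A)\}$.

\section{The rationalizability of privacy-aware choice}
\label{s.basic}

Can choice data rule out any candidate for the projection? CEW's answer for
the basic model is the following, which is the case $k=1$ of
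Theorem~\ref{thm:main} below.

\begin{proposition}[CEW]\label{prop:basic}
For every choice problem $(X,\A,c)$, every linear order on $X$ is the
projection of a monotone, separable privacy preference that rationalizes
$(X,\A,c)$.
\end{proposition}

To see the construction at work, take the cyclic choices $c(\{x,y\})=x$,
$c(\{y,z\})=y$, and $c(\{z,x\})=z$. The disclosures $\{(x,y)\}$,
$\{(y,z)\}$, and $\{(z,x)\}$ occur in the data, so each costs $2$. Their
reverses do not occur, so each costs $3$. Whatever values in $(0,1)$ the
consumer attaches to $x$, $y$, and $z$, she makes exactly these three
choices.

\section{Higher order privacy preferences}
\label{s.higherorder}

A consumer may expect the observer to know that she is privacy-aware, and
then care about what he learns of her privacy preference itself. CEW iterate
this concern to obtain a hierarchy.

\subsection{Level-$k$ privacy preferences}

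Set $\Y^0=X$ and $\Y^k=X\times\B(\Y^{k-1})$ for $k\geq 1$. All these sets
are finite. A \emph{level-$k$ privacy preference} is a linear order on
$\Y^k$, with monotonicity and separability given by
Definition~\ref{def:pref} for $Y=\Y^{k-1}$.

For $x\in A\in\A$, the relation $T^k(A,x)\in\B(\Y^k)$ is what an observer
infers from the choice of $x$ if he takes the consumer to be of level $k$:
\begin{align*}
T^0(A,x) &= \{(x,y): y\in A\setminus\{x\}\},\\
T^k(A,x) &= \bigl\{\bigl((x,T^{k-1}(A,x)),\,(y,T^{k-1}(A,y))\bigr):
             y\in A\setminus\{x\}\bigr\}\qquad (k\geq 1).
\end{align*}

\begin{definition}
A level-$k$ privacy preference $\succeq^*$ \textbf{level-$k$ rationalizes}
$(X,\A,c)$ if $T^k(A,c(A))\subseteq{\succeq^*}$ for all $A\in\A$; that is,
if
\[ \bigl(c(A),T^{k-1}(A,c(A))\bigr)\succ^*\bigl(y,T^{k-1}(A,y)\bigr) \]
for all $A\in\A$ and $y\in A\setminus\{c(A)\}$.
\end{definition}

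\subsection{The rationalizability of level-$k$ preferences}

We can now state and prove the main theorem, Theorem~1 of \cite{CEW14}.

\begin{theorem}[CEW]\label{thm:main}
For every choice problem $(X,\A,c)$, every $k\geq 1$, and every linear order
$\succeq$ on $X$, some monotone, separable level-$k$ privacy preference
$\succeq^*$ level-$k$ rationalizes $(X,\A,c)$ and satisfies
\[ x\succeq y\iff (x,B)\succeq^*(y,B) \]
for all $x,y\in X$ and $B\in\B(\Y^{k-1})$.
\end{theorem}

\begin{proof}
Write $T=T^{k-1}$, and call $B\in\B(\Y^{k-1})$ \emph{observed} if
$B=T(A,c(A))$ for some $A\in\A$. Let $u:X\to(0,1)$ represent $\succeq$, and
put
\[
V(B)=\begin{cases}
2|B| & \text{if $B$ is observed,}\\
2|B|+1 & \text{otherwise.}
\end{cases}
\]
Let $\succeq^*$ list the pairs $(x,B)$ in decreasing order of $u(x)-V(B)$,
with ties broken arbitrarily.

\emph{Monotonicity.} If $B\subsetneq B'$, then
$V(B)\leq 2|B|+1<2|B'|\leq V(B')$.

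\emph{Separability and projection.} Pairs with the same $B$ are ranked by
$u$, hence by $\succeq$.

\emph{Rationalization.} Let $x=c(A)$ and $y\in A\setminus\{x\}$. By
definition, $T(A,y)$ has exactly one comparison for each
$z\in A\setminus\{y\}$, of the form $(y,z)$ or $((y,\cdot),(z,\cdot))$. It
is nonempty, so it determines both $y$ (the alternative on the left) and $A$
(the set of all alternatives on either side). As $y\neq c(A)$, it is not
observed. But $T(A,x)$ is observed, and both relations have $|A|-1$
elements. Hence
\[ V(T(A,y))-V(T(A,x))=1>u(y)-u(x), \]
and so $(x,T(A,x))\succ^*(y,T(A,y))$.
\end{proof}

The cost $V$ is built from the data alone. Moreover, the last display shows
that for \emph{any} $u:X\to\mathbb{R}$ and any $M>\max u-\min u$, the choice
$c(A)$ is the unique maximizer of $u(x)-M\,V(T(A,x))$ over $x\in A$. So even
a fully specified utility for the alternatives cannot be refuted, if the
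privacy loss is only known to be increasing.

\subsection{Additive level-$k$ preferences}

This subsection is not needed for Theorem~\ref{thm:main}. Call a level-$k$
privacy preference \emph{additive} if it is represented by
\[ u(x)-\sum_{e\in B}v(e) \]
for some positive functions $u$ on $X$ and $v$ on
$\Y^{k-1}\times\Y^{k-1}$. CEW introduce this form for $k=1$, and exhibit
data that refute it \cite[Proposition~3]{CEW14}. Can it be refuted at higher
levels? It cannot, because there a single comparison already identifies the
menu, and the extra charge can be levied comparison by comparison.

\begin{proposition}\label{prop:additive}
If $k\geq 2$, the preference $\succeq^*$ in Theorem~\ref{thm:main} can be
taken to be additive.
\end{proposition}

\begin{proof}
Keep $T$ and $u$ as above. Put $v(e)=1$ if $e$ lies in an observed relation,
and $v(e)=2$ otherwise. Let $x=c(A)$ and $y\in A\setminus\{x\}$. Every
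comparison in $T(A,y)$ has left entry $(y,T^{k-2}(A,y))$, which determines
$y$ and $A$ as before. So none of them lies in an observed relation, and
\[ \sum_{e\in T(A,y)}v(e)-\sum_{e\in T(A,x)}v(e)=|A|-1\geq 1>u(y)-u(x). \]
Thus each observed choice is strictly optimal.

It remains to remove ties. A small perturbation of $v$ keeps it positive and
preserves the finitely many strict optimality conditions. Choose one that
avoids the finitely many hyperplanes on which some $(x,B)$ and $(x',B')$
with $B\neq B'$ have equal utility. Pairs with the same $B$ are ranked by
$u$, so the utility now represents a linear order. This order is monotone
because $v>0$, and it is separable with projection $\succeq$.
\end{proof}

\section{Related work}

The model and Theorem~\ref{thm:main} are due to CEW. Their proof in
\cite{CEW14} encodes monotonicity, separability, and the data as three kinds
of edges on $\Y^k$. It excludes cycles that contain a monotone edge,
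excludes consecutive data edges, contracts consecutive separability edges,
and then excludes the alternating cycles that remain, treating those of
length two separately. Szpilrajn's lemma \cite{Szp30} then supplies the
order.

The two facts about $T$ used here both appear in that proof: all options on
a menu disclose equally many comparisons, and a disclosure identifies the
menu and the option.\footnote{The second fact needs $|A|\geq 2$, since every
singleton menu discloses the empty relation. Singleton menus impose no
constraint.} The idea of using $|B|$ to handle monotonicity is also theirs.
What is new is to rank disclosures by a cost that ignores the accompanying
alternative. Separability is then automatic, and the graph, the cycle
analysis, and the extension lemma all drop out. Proving rationalizability by
exhibiting a utility is, of course, a tradition that goes back at least to
Afriat \cite{Afr67}.

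CEW's work also has a journal version \cite{CEW16}, and is presented in
Cummings's lecture notes \cite{Cum14} and dissertation \cite{Cum17}. We have
not had access to the full texts of these three, so our comparison and
numbering refer to \cite{CEW14}. We know of no other proof of the theorem.

Utilities that subtract a privacy loss from the value of an outcome are
common in mechanism design; see \cite{GR11,NOS12,Xiao13}. CEW place this
assumption between separability and additivity. The remark after
Theorem~\ref{thm:main} shows that, in their model, it is as untestable as
separability.

\section{Concluding remarks}

Alice's choices say nothing about her tastes for a simple reason. Options on
the same menu make different disclosures of the same size. Monotonicity does
not rank such disclosures, and separability does not constrain how they are
ranked, so each menu can be settled independently in favor of the recorded
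choice.

A testable model must therefore tie together the costs of disclosures made
at different menus. Additivity does so at level $1$, where the same
comparison $(x,y)$ recurs in many menus. At higher levels no comparison
recurs, and a researcher who wants testable implications there will need
some other link between menus.

\end{document}
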